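# Wendel's formula without symmetry, and its exact range in the symmetric case

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Wendel's formula for the probability that a random convex hull contains the origin holds asymptotically for vectors with independent centered coordinates, with no symmetry assumption. The error is polynomially small, uniformly in the number of points. For symmetric laws we determine the error up to a polynomial factor and find the exact sparsity threshold. This answers two questions of Tikhomirov.

## 1. Results

Let $X_1,\dots,X_n$ be independent copies of a random vector $X\in\mathbb R^d$, with $n>d$, and let $B\sim\mathrm{Bin}(n-1,1/2)$. Put
$$P_{n,d}=\mathbb P(0\in\operatorname{conv}\{X_i\}),\qquad P^\circ_{n,d}=\mathbb P(0\in\operatorname{int}\operatorname{conv}\{X_i\}),\qquad W_{n,d}=\mathbb P(B\ge d).$$

**Previous results.**

- Wendel [We] proved $P_{n,d}=W_{n,d}$ for symmetric vectors in general position.
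- Wagner and Welzl [WW] proved that for every absolutely continuous $X$,
$$P_{n,d}\le W_{n,d}.\tag{1}$$
- Tikhomirov [T1] proved that $P_{n,d}$ and $P^\circ_{n,d}$ are within $2e^{-cd}$ of $W_{n,d}$ when the coordinates are i.i.d., symmetric and subgaussian.

Tikhomirov asked whether symmetry can be replaced by mean zero, at the cost of an $o(1)$ error. He also asked at which sparsity the formula breaks down.

To my knowledge both questions have remained open. Without symmetry, [HLO] locates the transition up to a constant factor. Universality theorems for convex programs, such as [OT], locate phase transitions to leading order. Neither approach resolves the window $n=2d+O(\sqrt d)$ in which $W_{n,d}$ moves from $0$ to $1$. Among recent papers, [KT] reproves Wendel's theorem under its classical hypotheses, and [BZ] reduces the analogous problem for random walks to independent points.

Our main result removes symmetry.

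**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $d\ge3$, and let $X$ have independent coordinates $\xi_j$ of mean $0$ and variance $1$. Suppose that $L\ge\log d$ satisfies $\mathbb E\,\xi_j^2\mathbf 1_{|\xi_j|>L}\le d^{-3}$ for all $j$. Then for all $n>d$,*
$$|P_{n,d}-W_{n,d}|+|P^\circ_{n,d}-W_{n,d}|\le CL^Cd^{-1/12}.$$

The coordinates may be discrete and need not be identically distributed. For subgaussian or subexponential coordinates the error is at most $d^{-1/12+o(1)}$. It tends to zero as soon as the $q_0$-th moments are bounded, where $q_0$ is an absolute constant. I do not claim that the exponent $1/12$ or the moment condition is optimal. Mean zero alone is not sufficient (Section 4).

For symmetric laws, the error is governed by the singularity probability.

**Theorem 2.** *Let $X$ be any random vector with the same law as $-X$. Let $s_d$ be the probability that $X_1,\dots,X_d$ are linearly dependent. Then*
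$$\mathbb P(B=d-1)\,s_d\le P_{n,d}-W_{n,d}\le 2d\,s_d,$$
$$\mathbb P(B=d)\,s_d\le W_{n,d}-P^\circ_{n,d}\le(d+1)\,s_d.$$

For i.i.d. coordinates of mean zero and variance one, $s_d\le2e^{-cd}$, where $c>0$ depends only on their concentration function [RT]. So Tikhomirov's exponential bound holds with finite variance in place of subgaussianity.

For random signs, $s_d=(1/2+o(1))^d$ by [T2]. Hence the supremum over $n$ of either error is $(1/2+o(1))^d$. The preprint [HSW] gives $s_d=(2+o(1))d^22^{-d}$, which makes both errors $O(d^32^{-d})$.

**Theorem 3.** *Let $X$ have i.i.d. symmetric coordinates, whose law may depend arbitrarily on $d$. Let $p$ be the probability that a coordinate is nonzero. If $pd-\log d$ is bounded below, then, uniformly in $n>d$ as $d\to\infty$,*
$$1-P_{n,d}=(1-W_{n,d})\,e^{-n(1-p)^d}+o(1),\qquad P^\circ_{n,d}=W_{n,d}\,e^{-2d(1-p/2)^n}+o(1).$$
*If $pd-\log d\to-\infty$, then $P_{2d,d}\to1$ and $P^\circ_{2d,d}\to0$.*

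Since $W_{2d,d}=1/2$, it follows that $\sup_n|P_{n,d}-W_{n,d}|\to0$ if and only if $pd-\log d\to+\infty$, and likewise for $P^\circ$. No moments are needed. This proves the conjecture of [T1] for $p\gg\log d/d$. It also shows that the critical sparsity is twice the value $\log d/(2d)$ suggested there.

**Method for Theorem 1.** We fix $n$ and reveal coordinates until the origin leaves the hull, in dimension $\tau$. By (1), $\tau$ is stochastically at most $1+B$, so it suffices to prove $\mathbb E\tau\ge n/2-o(\sqrt n)$.

Each new coordinate lowers the statistical dimension [ALMT] of a certain cone by about one. The errors in this estimate add up to about $\sqrt n$, which is too much. We therefore use it directly only for the last $n^{2/3}$ steps, and treat all earlier steps at once by a leave-one-out argument. That argument borrows ideas from [EK] and from the sampling lemma of [GW].

## 2. Cutting a cone by a random hyperplane

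In Sections 2 and 3, $n$ is large and $\log n\le L\le n^{c_0}$, with $c_0$ a small absolute constant. Let $\mu_1,\mu_2,\dots$ be laws on $[-L,L]$ with mean $0$ and variance $1$. Let $a_j\in\mathbb R^n$ have i.i.d. entries of law $\mu_j$, and let $g\in\mathbb R^n$ be standard Gaussian. All these vectors are independent.

We write $\tilde O(r)$ for a quantity of absolute value at most $L^Cr$, with $C$ absolute. An event holds *with overwhelming probability* (w.o.p.) if it fails with probability at most $e^{-c\log^2n}$. We freely intersect polynomially many such events. We interpret $v/|v|$ as $e_1$ when $v=0$.

By Hoeffding's inequality, $|\langle a_j,v\rangle|\le L^2|v|$ w.o.p. whenever $v$ is independent of $a_j$. We also use Talagrand's inequality [Ta]: a convex $1$-Lipschitz function of independent variables in $[-L,L]$ deviates from its median by more than $t$ with probability at most $4e^{-t^2/(16L^2)}$.

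Let $K\subset\mathbb R^n$ be a polyhedral cone, with polar $K^\circ$ and metric projection $\Pi=\Pi_K$. Put
$$f_K(y)=|\Pi y|^2=\operatorname{dist}(y,K^\circ)^2,\qquad \delta(K)=\mathbb E_g f_K(g).$$
Both are monotone in $K$. The function $f_K$ is convex with gradient $2\Pi$. Since $(K\cap a^\perp)^\circ=K^\circ+\mathbb Ra$,
$$f_{K\cap a^\perp}(y)=\min_t f_K(y+ta).$$

The points projecting to the relative interior of a face $F$ form the orthogonal product of that relative interior and the normal cone of $F$. On this region, $\Pi y=H(y)y$, where $H(y)$ is the orthogonal projection onto $\operatorname{span}F$. Put $V(y)=\dim F$.

The length of a Gaussian vector is independent of its direction. So, given $V(g)$, the variable $f_K(g)$ has law $\chi^2_{V(g)}$. Together with Gaussian concentration, this gives
$$\delta(K)=\mathbb EV(g),\qquad\text{and w.o.p.}\quad |\Pi g|,\ \sqrt{V(g)}=\sqrt{\delta(K)}+O(L).\tag{2}$$

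Let $C_0$ be a large absolute constant, and set
$$\delta_*=L^{C_0}n^{1/3},\qquad \varepsilon(\delta)=\delta^{-1/2}+\sqrt n\,\delta^{-3/2}.$$

**Lemma 4.** *Let $K$ be a fixed polyhedral cone with $\delta=\delta(K)\ge\delta_*$. Let $a=a_j$, $\varepsilon=\varepsilon(\delta)$ and $Z=\langle a,\Pi g/|\Pi g|\rangle$. The following hold w.o.p.*

*(a) The functional $\langle a,\cdot\rangle$ takes both signs on $K$.*

*(b) Every minimizer $t$ of $f_K(g+ta)$ satisfies $-|\Pi g|\,t=Z+\tilde O(\varepsilon)$.*

*(c) $f_K(g)-f_{K\cap a^\perp}(g)=Z^2+\tilde O(\varepsilon)$.*

*Moreover,*
$$\delta-\mathbb E\,\delta(K\cap a^\perp)=1+\tilde O(\varepsilon)\ge1/2.\tag{3}$$

*Proof.* The exponents implicit in this proof do not depend on $C_0$. So each $\tilde O(\varepsilon)$ is small once $C_0$ is large.

Put $s_0=L^3\delta^{-1/2}$, fix $|s|\le s_0$, and let $y=g+sa$. We first show that w.o.p.
$$|H(y)a|^2=\delta\,(1+\tilde O(\varepsilon)).\tag{4}$$

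*The law of $y$.* Let $\rho=s/\sqrt{1+s^2}$, and let $h_r$ be the orthonormal Hermite polynomials. By Mehler's formula, the density of $y_i/\sqrt{1+s^2}$ relative to the standard Gaussian law is
$$\sum_{r\ge0}\rho^r\Big(\int h_r\,d\mu_j\Big)h_r.$$
The terms $r=1,2$ vanish, and $|h_r|\le(L+\sqrt r)^r/\sqrt{r!}\le(4L)^r$ on $[-L,L]$. So this density has second moment at most $1+(CLs)^6$.

Since $n(CLs_0)^6\le1$, the relative density of $y/\sqrt{1+s^2}$ has second moment at most $e$. By Cauchy–Schwarz, (2) and homogeneity, w.o.p.
$$\sqrt{V(y)}=\sqrt\delta+O(L),\qquad |\Pi y|\le2\sqrt\delta,\qquad \|y\|_\infty\le2L.$$

*The law of $a$ given $y$.* Condition on such a $y$, and write $H=H(y)$. The entries of $a$ remain independent. The law of the $i$-th entry is proportional to
$$e^{sy_iu-s^2u^2/2}\mu_j(du)=\big(1+sy_iu+\tilde O(s^2)\big)\mu_j(du).$$
Its mean is $m_i=sy_i+\tilde O(s^2)$ and its variance is $v_i=1+\tilde O(|s|)$. Since $Hy=\Pi y$,
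$$|Hm|\le|s|\,|\Pi y|+\tilde O(s^2\sqrt n)=\tilde O(1+\sqrt n/\delta).$$
Also,
$$\mathbb E\big[|H(a-m)|^2\mid y\big]=\sum_iH_{ii}v_i=V(y)\big(1+\tilde O(\delta^{-1/2})\big).$$
Talagrand's inequality now gives $|H(a-m)|=\sqrt\delta+\tilde O(1)$ w.o.p. This proves (4).

*Integration.* The function
$$\psi(s)=\langle a,\Pi(g+sa)\rangle=\tfrac12\tfrac{d}{ds}f_K(g+sa)$$
is nondecreasing and Lipschitz. Almost surely, $\psi'(s)=|H(g+sa)a|^2\le nL^2$ for almost every $s$. By Fubini and Markov, w.o.p. the set of $s\in[-s_0,s_0]$ violating (4) has measure at most $n^{-10}$.

We also have $|Z|\le L^2$ and $\psi(0)=Z\sqrt\delta+\tilde O(1)$ w.o.p. Therefore
$$\psi(s)=Z\sqrt\delta+\delta s+\tilde O(\varepsilon\sqrt\delta)\qquad(|s|\le s_0).$$
In particular $\psi(-s_0)<0<\psi(s_0)$, which gives (a). Every zero $t$ of $\psi$ satisfies $\sqrt\delta\,t=-Z+\tilde O(\varepsilon)$, which with (2) gives (b). Evaluating $-2\int_0^t\psi$ gives (c).

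For (3), take expectations in (c) and use $\mathbb EZ^2=1$. The exceptional event contributes negligibly, because $f_K(g)\le|g|^2$ and $Z^2\le nL^2$. ∎

Define
$$K_k=\mathbb R_+^n\cap a_1^\perp\cap\dots\cap a_k^\perp,\qquad \delta_k=\delta(K_k),\qquad F_k=f_{K_k}(g).$$
The convex hull of the rows of the matrix $(a_1|\cdots|a_k)$ contains the origin exactly when $K_k\ne\{0\}$.

**Lemma 5.** *If $k\le n/2-n^{2/3}/2$, then w.o.p. both $\delta_k$ and $F_k$ equal $n/2-k+\tilde O(\sqrt n)$.*

*Proof.* We have $\delta_0=n/2$. By (2), w.o.p. $F_j=\delta_j+\tilde O(\sqrt n)$ for all $j\le k$.

Let $Z_j$ be the variable of Lemma 4 for $K_j$ and $a_{j+1}$. The variables $Z_j^2-1$ are martingale differences, and $|Z_j|\le L^2$ w.o.p. conditionally on the past. By truncation and Azuma's inequality, all their partial sums are $\tilde O(\sqrt n)$ w.o.p. We may also assume that Lemma 4(c) holds at every step with $\delta_j\ge\delta_*$.

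On this event we argue by induction. Suppose $\delta_i\ge(n/2-i)/2$ for all $i<j$. Then these $\delta_i$ exceed $\delta_*$, and $\sum_{i<j}\varepsilon(\delta_i)=O(\sqrt n)$. Summing (c) proves the assertion for $j$. In particular $\delta_j\ge(n/2-j)/2$, so the induction continues. ∎

## 3. The mean of the critical dimension

In this section the $\mu_j$ are absolutely continuous. Let $\tau=\min\{k:K_k=\{0\}\}$, so that $\tau\le n$ almost surely.

**Proposition 6.** $\mathbb E\tau\ge n/2-\tilde O(n^{1/3})$.

Take $k=n/2-n^{2/3}+O(1)$. Let $A=(a_1|\cdots|a_k)$, with rows $X_1,\dots,X_n$, and put $\lambda=\Pi_{K_k}g$. Since $K_k^\circ=-\mathbb R^n_++\operatorname{range}A$,
$$F_k=\min_{x\in\mathbb R^k}\sum_{i=1}^n(g_i+\langle X_i,x\rangle)_+^2,\qquad \lambda=(g+Ax)_+\ \text{ for every minimizer }x.\tag{5}$$

If $\lambda\neq0$, the minimizer is almost surely unique. Indeed, any $k$ rows are independent, so $A^\top\lambda=0$ forces $\lambda$ to have more than $k$ positive entries, and these determine $x$. In all cases let $x$ denote the minimizer of least norm.

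**Lemma 7.** *Let $(\gamma,X)$ be a copy of $(g_1,X_1)$, independent of $(g,A)$. Then*
$$\mathbb P(\gamma+\langle X,x\rangle>0)=\tfrac12+\tilde O(n^{-2/3}).$$

*Proof.* **Step 1: deleting columns.** For a set $J$ of at most two columns, define $K^J$ as $K_k$ without the constraints in $J$. Put $\lambda^J=\Pi_{K^J}g$ and $u^J=\lambda^J/|\lambda^J|$. By Lemma 5, w.o.p. both $\delta(K^J)$ and $|\lambda^J|^2$ are of order $n^{2/3}$. So Lemma 4 applies to $K^J$ with $\varepsilon=O(n^{-1/3})$.

For cones $K'\subset K$, the projection inequality gives
$$|\Pi_Kg-\Pi_{K'}g|^2\le f_K(g)-f_{K'}(g).$$
Hence, by Lemma 4(c), w.o.p. $|\lambda-\lambda^j|$ and $|\lambda^j-\lambda^{jl}|$ are $\tilde O(1)$ for all $j\ne l$.

Put $z=-|\lambda|x$. The coordinate $x_j$ minimizes $t\mapsto f_{K^j}(g+ta_j)$. So Lemma 4(b) gives, w.o.p.,
$$z_j=\langle a_j,u^j\rangle+\tilde O(n^{-1/3})=\langle a_j,u^{jl}\rangle+\tilde O(n^{-1/3}).\tag{6}$$
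The second equality holds because $u^j-u^{jl}$ is independent of $a_j$ and has norm $\tilde O(n^{-1/3})$. In particular $z_j=\tilde O(1)$ and $|x|=\tilde O(n^{1/6})$ w.o.p.

**Step 2: deleting a row.** Let $F'$ and $x'$ be the minimum and the minimizer in (5) without the $i$-th term. Then
$$F'+\lambda_i^2\le F_k\le F'+(g_i+\langle X_i,x'\rangle)_+^2.$$
Step 1 with $n-1$ rows gives $|x'|=\tilde O(n^{1/6})$, and $x'$ is independent of $X_i$. Thus $\|\lambda\|_\infty=\tilde O(n^{1/6})$ w.o.p. The same argument applies to each $\lambda^j$, so w.o.p.
$$\|u^j\|_\infty=\tilde O(n^{-1/6}).\tag{7}$$

**Step 3: moments.** Let $\Omega$ be the event on which all these estimates hold, and write $\mathbb E'Y=\mathbb E[Y\mathbf 1_\Omega]$. The inner products in (6) are always bounded by $L\sqrt n$, so restricting their moments to $\Omega$ changes them negligibly. Let $\kappa_j\in[-L,L]$ be the third moment of $\mu_j$, and put
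$$T=\sum_j\kappa_jz_j^3,\qquad \sigma^2=|\lambda|^2+|z|^2.$$

By independence, $\mathbb E\langle a_j,u^j\rangle^3=\kappa_j\,\mathbb E\sum_i(u^j_i)^3$. So (6) and (7) give $\mathbb E'z_j^3=\tilde O(n^{-1/6})$. Since $a_j$, $a_l$ and $u^{jl}$ are independent, (6) also gives $\mathbb E'(z_j^2-1)(z_l^2-1)=\tilde O(n^{-1/3})$ for $j\ne l$. Consequently
$$\mathbb E'T=\tilde O(n^{5/6}),\qquad \mathbb E'(\sigma^2/k-1)^2=\tilde O(n^{-1/3}).\tag{8}$$

We now compare $T/\sigma^3$ with $T/k^{3/2}$ on $\Omega$.

- If $\sigma^2\ge k/2$, they differ by $\tilde O(n^{-1/2})\,|\sigma^2/k-1|$.
- If $\sigma^2<k/2$, they differ by at most $|T|/\sigma^3=\tilde O(1/\sigma)=\tilde O(n^{-1/3})$. By (8), this case has probability $\tilde O(n^{-1/3})$.

Using (8) again, we obtain
$$\mathbb E'[T/\sigma^3]=\tilde O(n^{-2/3}).\tag{9}$$

**Step 4: Edgeworth expansion.** Condition on $(g,A)\in\Omega$. The variable $Y=(|\lambda|\gamma-\langle X,z\rangle)/\sigma$ has variance one and the same sign as $\gamma+\langle X,x\rangle$. Let $\varphi$ be its characteristic function. Choose $\theta=L^C/\sigma$ with $\theta\ge L\|z\|_\infty/\sigma$. Then $|T|/\sigma^3\le\theta=\tilde O(n^{-1/3})$.

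For $0<t\le c/\theta$, Taylor's formula gives $\log\varphi(t)=-t^2/2+iTt^3/(6\sigma^3)+O(\theta^2t^4)$. Hence
$$\operatorname{Im}\varphi(t)=\frac{Tt^3}{6\sigma^3}e^{-t^2/2}+O\big(\theta^2(t^4+t^6)e^{-t^2/4}\big).$$
For $t>c/\theta$ we use $|\varphi(t)|\le\exp(-|\lambda|^2t^2/(2\sigma^2))$. This range contributes negligibly below, since $|\lambda|/(\sigma\theta)\ge n^{1/4}$. By Fourier inversion,
$$\mathbb P(Y>0\mid g,A)=\frac12+\frac1\pi\int_0^\infty\operatorname{Im}\varphi(t)\,\frac{dt}t=\frac12+\frac{T}{6\sqrt{2\pi}\,\sigma^3}+\tilde O(n^{-2/3}).$$
Now average and apply (9). ∎

*Proof of Proposition 6.* Let $x'$ be the minimizer in (5) without the $n$-th term. It is unique w.o.p. If $\lambda_n=0$, the $n$-th term has zero gradient at $x$, so $x$ also minimizes the shorter sum. Then $x=x'$, and so $g_n+\langle X_n,x'\rangle\le0$. Lemma 7 with $n-1$ rows therefore gives
$$\mathbb P(\lambda_n>0)\ge\tfrac12-\tilde O(n^{-2/3}).$$
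The face of $K_k$ containing $\lambda$ in its relative interior has dimension at least $|\operatorname{supp}\lambda|-k$. By (2) and exchangeability of the rows,
$$\mathbb E\delta_k\ge n\,\mathbb P(\lambda_n>0)-k\ge n/2-k-\tilde O(n^{1/3}).\tag{10}$$

Let $\nu=\min\{j\ge k:\delta_j<\delta_*\}$, a stopping time bounded by $n$. The sequence $\delta_j$ is nonincreasing. By (3), before time $\nu$ its conditional expected decrement is at least $1/2$. So for every $u>0$,
$$\mathbb E\,\#\{j\in[k,\nu):\delta_j<u\}\le2\,\mathbb E\sum_{k\le j<\nu}(\delta_j-\delta_{j+1})\mathbf 1_{\delta_j<u}\le2u.$$
By Lemma 5, $\delta_k\le2n^{2/3}$ w.o.p. Summing over the dyadic scales $u=2^r\delta_*\le2n^{2/3}$, $r\ge0$, gives
$$\mathbb E\sum_{k\le j<\nu}\varepsilon(\delta_j)\le1+\sum_u4u\,\varepsilon(u)=O(n^{1/3}).$$

Summing (3) up to time $\nu$ now yields $\mathbb E\delta_k-\mathbb E\delta_\nu=\mathbb E\nu-k+\tilde O(n^{1/3})$. Since $\delta_\nu<\delta_*$, (10) gives $\mathbb E\nu\ge n/2-\tilde O(n^{1/3})$. Finally, $\tau\ge\nu$ whenever $\nu>k$, which holds w.o.p. ∎

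## 4. Proof of Theorem 1

**Bounded, absolutely continuous laws.** In the setting of Section 3, put $e_d=W_{n,d}-\mathbb P(\tau>d)$ for all $d\ge0$. We have $e_d\ge0$: this is (1) for $1\le d<n$, and is trivial otherwise. By Proposition 6,
$$\sum_{d\ge0}e_d=\frac{n+1}2-\mathbb E\tau=\tilde O(n^{1/3}).$$
The atoms of $B$ have mass $O(n^{-1/2})$, and $\mathbb P(\tau>d)$ is nonincreasing in $d$. Hence $e_{d+j}\ge e_d-Cj/\sqrt n$, and the sum is at least $c\,e_d^2\sqrt n$. So $e_d=\tilde O(n^{-1/12})$ for every $d$.

**General bounded laws.** Add a small independent uniform variable to each entry, rescale to variance one, and let the perturbation tend to zero. Containing the origin is a closed condition, and containing it in the interior is an open one. So for every $d\ge1$,
$$P_{n,d}\ge W_{n,d}-\tilde O(n^{-1/12}),\qquad P^\circ_{n,d}\le W_{n,d}.\tag{11}$$

Put $m=\lceil CL^4\delta_*\rceil=\tilde O(n^{1/3})$. We claim that for $1\le d\le n$,
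$$P_{n,d+m}\le P^\circ_{n,d}+e^{-c\log^2n}.\tag{12}$$

We use the escape theorem [V, Theorem 9.4.7]. It concerns a subset of the unit sphere of Gaussian width $w$, and $m\ge CL^4w^2$ independent isotropic rows of subgaussian norm $O(L)$. It states that their kernel misses the set with probability at least $1-2e^{-cm/L^4}$. The unit vectors of $K_d$ have width at most $\sqrt{\delta_d}$. So w.o.p., $K_{d+m}\ne\{0\}$ implies $\delta_d\ge\delta_*$.

Next let $K^j\supset K_d$ be the cone obtained by omitting the $j$-th constraint. By Lemma 4(a), w.o.p. $\delta_d\ge\delta_*$ implies that $\langle a_j,\cdot\rangle$ takes both signs on $K^j$ for every $j\le d$.

This property forces the origin to be an interior point. Otherwise there is $x\neq0$ with $\sum_{l\le d} x_la_l\le0$ entrywise. Choosing $j$ with $x_j\ne0$, we would get $x_j\langle a_j,v\rangle\le0$ for all $v\in K^j$. This proves (12).

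Changing $d$ by $m$ changes $W_{n,d}$ by $\tilde O(n^{-1/6})$. So (11), together with (12) at $d$ and at $d-m$, proves the theorem for bounded laws when $d<n\le3d$.

**Truncation.** Under the hypotheses of Theorem 1, we may assume that $d$ is large and $L$ is at most a small power of $d$, since otherwise the bound is trivial. First let $n\le3d$.

Put $\bar\xi_j=\xi_j\mathbf 1_{|\xi_j|\le L}$ and $\beta_j=\mathbb E\bar\xi_j$, so that $|\beta_j|\le d^{-3}$. Independently, with probability $|\beta_j|/(1+|\beta_j|)$, replace $\bar\xi_j$ by $-\operatorname{sign}\beta_j$. The resulting variable is centered and has variance in $[1/2,1]$. It differs from $\xi_j$ with probability at most $2d^{-3}$, so the whole sample changes with probability at most $6/d$.

Rescaling coordinates does not affect our events. The bounded case therefore applies with $2L$ in place of $L$, taking $\mu_j$ to be the law of a random sign for $j>d$.

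For $n>3d$, use monotonicity in $n$ and $W_{3d,d}\ge1-e^{-cd}$. ∎

**Mean zero alone is not enough.** Let $d_k$ be a rapidly increasing sequence. Let $Y$ equal $d_k^3$ with probability $2^{-k}d_k^{-3}$ for $k\ge1$, and $0$ otherwise. With $U$ independent and uniform on $[-1,1]$, the variable $\xi=Y-1+U$ is centered and absolutely continuous.

Take $d=d_k$ and $n=3d$. With probability tending to one, every entry agrees with its version in which $Y$ is replaced by $Y\mathbf 1_{Y<d^3}$. These versions have mean $-2^{1-k}$ and are bounded by $d_{k-1}^3+2$. If $d_k$ grows fast enough, Hoeffding's inequality shows that with probability tending to one every $X_i$ has negative coordinate sum. Thus $P_{3d,d}\to0$ along $d=d_k$, whereas $W_{3d,d}\to1$.

## 5. Proof of Theorem 2

Let $b_1,\dots,b_n$ be independent fair bits, independent of everything else. For $0\le i\le n$ put
$$S_i=\{j<i:b_j=1\},\qquad T_i=S_i\cup\{i+1,\dots,n\},\qquad B=|S_n|.$$
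The next lemma is a probabilistic form of the classical deletion–contraction counts for hyperplane arrangements (see [GZ]).

**Lemma 8.** *Let $v_1,\dots,v_n$ lie in a finite-dimensional real space $E$. Let $\epsilon_i$ be independent fair signs, and write $v(S)=\operatorname{span}\{v_j:j\in S\}$.*

*(a) The probability that some linear functional is positive on all $\epsilon_iv_i$ equals $\mathbb P(v_i\notin v(S_i)\text{ for all }1\le i\le n)$.*

*(b) The probability that no nonzero linear functional is nonnegative on all $\epsilon_iv_i$ equals $\mathbb P(v(T_i)=E\text{ for all }0\le i\le n)$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Fix $\epsilon_2,\dots,\epsilon_n$.

(a) If $v_1=0$, both sides vanish. Otherwise let $U$ be the open convex set of functionals positive on $\epsilon_iv_i$ for all $i\ge2$. The number of admissible signs $\epsilon_1$ is
$$\mathbf 1\{U\ne\emptyset\}+\mathbf 1\{U\cap v_1^\perp\ne\emptyset\}.$$

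(b) If $v_2,\dots,v_n$ do not span $E$, both sides vanish. Otherwise the cone $U$ of functionals nonnegative on $\epsilon_iv_i$ for all $i\ge2$ is pointed, so $U\setminus\{0\}$ is convex. The number of admissible signs $\epsilon_1$ is therefore
$$\mathbf 1\{U=\{0\}\}+\mathbf 1\{U\cap v_1^\perp=\{0\}\}.$$

In both cases the left side is the average of its values for $(v_2,\dots,v_n)$ in $E$ and in $E/\mathbb Rv_1$. Conditioning on $b_1$ gives the same recursion for the right side. ∎

For symmetric $X$, the lemma gives the exact formulas
$$P_{n,d}=\mathbb P\big(X_i\in X(S_i)\text{ for some }1\le i\le n\big),\tag{13}$$
$$P^\circ_{n,d}=\mathbb P\big(X(T_i)=\mathbb R^d\text{ for all }1\le i\le n\big).\tag{14}$$
We condition on the bits in each.

The event in (13) holds whenever the vectors indexed by $S_n\cup\{n\}$ are dependent. This is certain if $B\ge d$, and has probability $s_d$ if $B=d-1$. That proves the first lower bound.

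If $B<d$, each set $S_i\cup\{i\}$ has at most $d$ elements, so the event has probability at most $ns_d$. The first upper bound follows from
$$n\,\mathbb P(B<d)\le\sum_{m\ge0}\mathbb P(\mathrm{Bin}(m,1/2)<d)=2d,$$
where the sum is the expected waiting time for $d$ heads.

Since $T_n=S_n$, the event in (14) fails if $B<d$, and fails with probability at least $s_d$ if $B=d$. If $B\ge d$, choose $R\subset S_n$ with $|R|=d$. Every $T_i$ contains a $d$-element subset of $R\cup\{n\}$. There are $d+1$ such subsets, so the event fails with probability at most $(d+1)s_d$. ∎

## 6. Proof of Theorem 3

Suppose first that $pd-\log d\to-\infty$ and $n=2d$. Then $n(1-p)^d\to\infty$ and $d(1-p/2)^n\to\infty$. So with probability tending to one, some $X_i$ is zero and some coordinate is nonnegative on all the points. This proves the last assertion.

From now on $pd\ge\log d-C_1$, and constants may depend on $C_1$. It suffices to treat $n\le3d$: the result then gives $P^\circ_{3d,d}\to1$, and larger $n$ follow by monotonicity. All random matrices below have i.i.d. entries with the given law. Put $s_*=d^{-1/10}/p$.

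**Lemma 9.** *A $d\times d$ matrix has corank at most $d^{1/5}$ with probability $1-o(1)$.*

*Proof.* Put $p_0=(\log d-C_1)/d$. The entry law is a mixture in which, with probability $2p_0$, the entry is *free*, meaning uniform on a (random) pair of distinct values. To see this, use pairs $\{0,t\}$ if $p\le1/2$, and pairs $\{-t,t\}$ otherwise.

Let $E\subset\mathbb R^d$ be a fixed subspace and $X$ a row with set of free coordinates $I$. Put $E_I=\{v\in E:v|_I=0\}$ and $r=\dim E-\dim E_I$. Choose $r$ coordinates in $I$ that are linearly independent on $E$. Given the other entries, at most one choice of these $r$ entries makes $X\perp E$. So $\mathbb P(X\perp E\mid I)\le2^{-r}$ (Odlyzko's argument), and
$$\mathbb E\,2^{\dim(E\cap X^\perp)}\le\tfrac12\,2^{\dim E}+\tfrac12\,\mathbb E\,2^{\dim E_I}.$$

Now replace the row equations one at a time. Each is replaced, with equal probabilities, by no constraint or by the constraint $v|_I=0$. By the last inequality,
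$$\mathbb E\,2^{\operatorname{corank}}\le\sum_{j=0}^d\binom dj\Big(\frac{1+(1-2p_0)^j}2\Big)^d.$$
This is the expression familiar from sparse matrices over $\mathbb F_2$ [BKW]. We bound it using $(1+e^{-2t})/2\le e^{-0.9\min(t,0.2)}$.

- The terms with $j\le0.2/p_0$ sum to at most $(1+e^{-0.9p_0d})^d\le\exp(Cd^{0.1})$.
- The terms with $0.2/p_0<j\le0.01d$ sum to at most $(100e)^{0.01d}e^{-0.18d}\le1$.
- The terms with $0.01d<j<0.45d$ sum to at most $e^{o(d)}\,\mathbb P(\mathrm{Bin}(d,1/2)<0.45d)\le1$.
- The terms with $j\ge0.45d$ sum to at most $(1+e^{-0.9p_0d})^d$.

Markov's inequality finishes the proof. ∎

**Lemma 10.** *Intersect a fixed subspace of dimension at most $2d^{1/5}$ with the kernels of at least $d^{2/5}/2$ independent random rows. The probability that a vector with more than $s_*$ nonzero entries survives is at most $\exp(-cd^{3/10})$.*

*Proof.* By symmetry of the entries, a random row is not orthogonal to a given such vector with probability at least $\frac12(1-e^{-ps_*})\ge d^{-1/10}/4$. As long as such a vector remains, each row lowers the dimension with at least this conditional probability. Apply Chernoff's bound. ∎

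A *circuit* is a minimal linearly dependent set of columns.

**Lemma 11.** *Consider a matrix with at most $3d$ rows and at most $3d$ columns, and a fixed set $R$ of $d$ rows. With probability $1-o(1)$, no set of rows containing all but at most one row of $R$ forms a matrix with a circuit of size in $[2,s_*]$.*

*Proof.* Suppose $J$ is such a circuit, of size $s$. No retained row has exactly one nonzero entry in $J$. Since $J$ has rank $s-1$, at least $s-1$ rows have two or more nonzero entries in $J$.

A row has exactly one nonzero entry in $J$ with probability between $sp(1-sp)$ and $sp$. So the probability that such a $J$ of size $s$ exists is at most
$$\binom{3d}s\binom{3d}{s-1}(sp)^{2(s-1)}(1+dsp)\big(1-sp(1-sp)\big)^{d-s}.$$
Put $h=pd$. Since $sp$ and $s/d$ are at most $d^{-1/10}$, this is at most
$$d\big(Ch^2e^{-h(1-2d^{-1/10})}\big)^s\le d\,\big(C'\log^2d/d\big)^s.$$
Sum over $s\ge2$. ∎

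Let $r=\lceil d^{2/5}\rceil$. Since $\mathbb P(|B-d|\le r)=o(1)$, we may condition on bits with $|B-d|>r$.

**The formula for $P_{n,d}$.** The event in (13) holds if $B\ge d$ or if some $X_i=0$. Suppose $B<d-r$. If the event holds and no $X_i$ vanishes, then some $S_n\cup\{i\}$ contains a circuit of size at least two of the matrix $(X_1|\cdots|X_n)$. Lemma 11 excludes sizes up to $s_*$.

For larger sizes, first expose $d-r$ coordinates. By Lemma 9 in dimension $d-r$, with probability $1-o(1)$ the linear dependencies among the shortened vectors indexed by $S_n$ form a space of dimension at most $d^{1/5}$. Adding one vector raises this dimension by at most one. Lemma 10, applied to the remaining $r$ coordinates with a union bound over $i$, excludes the larger circuits. Hence
$$1-P_{n,d}=\mathbb P(B<d)\,\big(1-(1-p)^d\big)^n+o(1),$$
which gives the first formula.

**The formula for $P^\circ_{n,d}$.** The event in (14) fails if $B<d$. Suppose $B>d+r$, and choose $R\subset S_n$ with $|R|=d$. Let $M_i$ be the matrix with rows $X_j$, $j\in T_i$. Note that $T_i\supset S_n\setminus\{i\}$.

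By Lemma 9, with probability $1-o(1)$, for every $i$ the rows in $R\setminus\{i\}$ have a kernel of dimension at most $d^{1/5}+1$. Apply Lemma 10 to the remaining rows of $S_n\setminus\{i\}$, with a union bound over $i$, and then apply Lemma 11. With probability $1-o(1)$, no $M_i$ has a circuit of size at least two. In that case the event in (14) holds exactly when no $M_i$ has a zero column.

The columns are independent, so the latter event has probability $(1-q)^d$, where $q$ is the probability that a given column vanishes on some $T_i$. Splitting according to its last nonzero entry gives
$$q=(1-p)^n+\sum_{i=1}^np\,(1-p)^{n-i+|S_i|}.$$

If $pd\ge3\log d$, then $dq=o(1)$, because all the exponents are at least $d$. Also $d(1-p/2)^n=o(1)$ in this case.

If $pd<3\log d$, we discard a further set of bits of probability $o(1)$ and assume $|S_i|=i/2+O(d^{2/3})$ for all $i$. Summing the geometric series gives $q=(2+o(1))(1-p/2)^n$.

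In both cases $(1-q)^d=e^{-2d(1-p/2)^n}+o(1)$. Averaging over the bits gives the second formula. ∎
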